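\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}

\newcommand{\PT}{\mathcal{PT}}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\Sy}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\gR}{\mathscr R}
\newcommand{\gL}{\mathscr L}
\newcommand{\gH}{\mathscr H}
\newcommand{\gD}{\mathscr D}
\newcommand{\gJ}{\mathscr J}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\pfitem}[1]{\medskip\noindent(#1).}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Reg}{Reg}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
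\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Generating sandwich semigroups of transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a:Y\to X$ be a partial map with image $A$, and let $\PT_{XY}^a$ be the semigroup of all partial maps $X\to Y$ with product $f\star g=fag$. We give a short, self-contained proof of the formulae of Dolinka et al.\ for the rank of $\PT_{XY}^a$. It rests on one criterion: a set generates every map of rank at most $|A|$ once it supplies all kernels and images of size $|A|$ and induces a generating set of $\PT_A$. The factorisation behind the criterion also gives their pullback and inflation theorems, and the ranks of the regular and idempotent-generated subsemigroups. The proofs apply to full maps and to partial injections, and they correct the stated values in three small cases.

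\emph{Keywords}: Sandwich semigroups, transformation semigroups, rank, idempotent rank.

MSC: 20M20; 20M10; 20M17.
\end{abstract}

\section*{Introduction}

Sandwich semigroups of mappings go back to Lyapin and to Magill \cite{Magill}. Dolinka, \DJ ur\dj ev, East, Honyam, Sangkhanan, Sanwong and Sommanee built a general theory of them in \cite{S1}, and applied it in \cite{S2} to the categories $\PT$, $\T$ and $\I$ of partial, full and injective partial maps; see also the thesis \cite{Dj}. No single theorem of \cite{S2} is labelled as the main one. We take as our main theorem the result that the general theory does not supply, namely the formula for the rank of $\PT_{XY}^a$ \cite[Theorems 2.57, 2.63 and 2.69]{S2}. Earlier special cases are due to Fernandes and Sanwong \cite{FS}, for maps with restricted range, and to Dolinka and East \cite{DE}, for variants of finite full transformation semigroups. We also reprove the theorems on the regular and idempotent-generated subsemigroups announced in the abstract of \cite{S2}.

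The proof of the rank formula in \cite{S2} passes through ten lemmas, and descends through the maps one rank at a time. It also relies on Green's relations and stability in $\PT_{XY}^a$, on the structure of the regular subsemigroup, and on the rank of a rectangular group. None of that theory is needed for the proof given here. The inner factors of a product affect it only through the maps they induce on $A=\im(a)$, while the outer factors supply a kernel and an image. So all maps of rank at most $|A|$ can be generated at once, and the only generators we need to know are the familiar ones of $\PT_A$. We know of no earlier proof along these lines.

Several ingredients are borrowed. Bounding a rank from below by looking at first and last factors is standard \cite{GH}, and is used in \cite{S2}. The two constructions in Lemma \ref{lem:rigid} come from \cite[Lemma 2.55]{S2}. Proposition \ref{prop:form} is a concrete form of the domination by mid-identities in \cite{S1} and \cite[Proposition 2.41]{S2}. Lemma \ref{lem:Q} extends the usual argument for rectangular groups; see \cite{Ruskuc}, and \cite{East} for left groups.

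Section \ref{sect:prelim} proves the generation criterion for all three categories. Section \ref{sect:PT} treats $\PT$, and the proof of the main theorem (Theorem \ref{thm:main}) is complete by the end of Section \ref{sect:rank}. Sections \ref{sect:T} and \ref{sect:I} list the changes needed for $\T$ and $\I$. We do not revisit the description in \cite{S2} of Green's relations on non-regular elements. Three boundary values in \cite{S2} need correction; see Remarks \ref{rem:one}, \ref{rem:two} and \ref{rem:three}. Numbered references to \cite{S2} are to the arXiv version.

\section{Preliminaries}\label{sect:prelim}

Maps are partial unless called \emph{full}, and are composed from left to right. The \emph{rank} of a map $f$ is $|\im(f)|$. Its \emph{kernel} $\ker(f)$ is the partition of $\dom(f)$ into fibres, so the kernel records the domain. A \emph{$\mu$-kernel} on $X$ is a partition of a subset of $X$ into $\mu$ classes. It is \emph{full} if it covers $X$, and \emph{discrete} if its classes are singletons. A \emph{cross-section} consists of one point from each class. We have $\rank(fg)\leq\min(\rank(f),\rank(g))$, and when $\rank(fg)$ is finite,
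\begin{equation}\label{eq:basic}
\begin{aligned}
\rank(fg)=\rank(f)&\ \Rightarrow\ \ker(fg)=\ker(f),\\
\rank(fg)=\rank(g)&\ \Rightarrow\ \im(fg)=\im(g).
\end{aligned}
\end{equation}
The \emph{rank} of a semigroup is the least size of a generating set, and its \emph{idempotent rank} is the least size of a generating set of idempotents. We write $S(m,\mu)$ for the Stirling numbers of the second kind.

In this section $\C$ is any of $\PT$, $\T$ and $\I$. We write $\C_{XY}$ for the set of maps $X\to Y$ in $\C$, and $\C_X=\C_{XX}$. In $\T$ we allow only non-empty sets and full kernels, and in $\I$ only discrete kernels.

Let $A$ be a set of finite size $\al\geq1$. The symmetric group $\Sy_A$ has rank $1$ if $\al\leq2$, and rank $2$ otherwise. Call a map $A\to A$ of rank $\al-1$ a \emph{collapse} if it is full, and a \emph{deletion} if it is injective. No map is both. There are no deletions in $\T$, and there are no collapses in $\I$ or when $\al=1$. The next lemma is classical \cite[Chapter 3]{GM}.

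\begin{lemma}\label{lem:classical}
A subset of $\C_A$ generates $\C_A$ if and only if its permutations generate $\Sy_A$ and it contains a collapse and a deletion, so far as $\C_A$ has maps of these types.
\end{lemma}

\begin{proof}
Every factor of a permutation is a permutation. If a product has rank $\al-1$, then by \eqref{eq:basic} its first factor outside $\Sy_A$ has the same type as the product. This proves necessity. Conversely, multiplying on both sides by permutations turns one collapse or deletion into any other of its type. To obtain $\pi\in\C_A$, delete the points outside $\dom(\pi)$ one at a time, collapse each class of $\ker(\pi)$ onto a representative one point at a time, and finish with a permutation.
\end{proof}

Now fix sets $X,Y$ and a map $a\in\C_{YX}$, and put $A=\im(a)$ and $\al=|A|$. Let $\C_{XY}^a$ be the set $\C_{XY}$ with product $f\star g=fag$. Define the \emph{core} of $f\in\C_{XY}$ to be
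\[
\ol f=(fa)|_A\in\C_A.
\]
Since $a$ takes its values in $A$, we have $\ol{f\star g}=\ol f\,\ol g$ and
\begin{equation}\label{eq:word}
g\star f_1\star\cdots\star f_k\star h=(ga)\,\ol f_1\cdots\ol f_k\,(h|_A).
\end{equation}
A \emph{section} is a map $v:A\to Y$ with $va=\id_A$. Sections exist, and any extension of $\pi v$ to $X$ has core $\pi$. So every $\pi\in\C_A$ is a core.

\begin{lemma}\label{lem:key}
Suppose $1\leq\al<\aleph_0$, and let $\Om\subseteq\C_{XY}$ be such that
\begin{itemize}
\item[\rm(G1)] the cores of the members of $\Om$ generate $\C_A$,
\item[\rm(G2)] every $\al$-kernel on $X$ is $\ker(ga)$ for some $g\in\Om$,
\item[\rm(G3)] every $\al$-element subset of $Y$ is $Ah$ for some $h\in\Om$.
\end{itemize}
Then every $f\in\C_{XY}$ of rank at most $\al$ is a $\star$-product of members of $\Om$.
\end{lemma}

\begin{proof}
Starting from $\ker(f)$, split classes or add new singleton classes until there are $\al$ classes. This is possible since $\al\leq|X|$. By (G2), the result is $\ker(ga)$ for some $g\in\Om$. Since $\al\leq|Y|$, (G3) gives $h\in\Om$ such that $h|_A$ is a bijection onto a set containing $\im(f)$. The rule
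\[
xga\mapsto xf(h|_A)^{-1}\qquad(x\in\dom(f))
\]
then defines a map $\pi\in\C_A$ with $f=(ga)\pi(h|_A)$. Write $\pi$ as a product of cores by (G1), and apply \eqref{eq:word}.
\end{proof}

\section{\boldmath The category $\PT$}\label{sect:PT}

Throughout this section $\C=\PT$, and $a,A,\al$ are as above. Section \ref{sect:rank} calculates the rank of $\PT_{XY}^a$. Section \ref{sect:reg} describes the regular elements, and Section \ref{sect:idem} calculates the ranks of the regular and idempotent-generated subsemigroups.

\subsection{\boldmath The rank of a sandwich semigroup $\PT_{XY}^a$}\label{sect:rank}

Write $m=|X|$ and $n=|Y|$. If $m=0$ or $n=0$, the semigroup is trivial. Otherwise, if $m$ is infinite it is uncountable, so its rank equals its size; and if $\al=0$ all products are empty, so the non-empty maps form the least generating set. We therefore assume that $m$ is finite and $\al\geq1$. The cardinal $n$ is arbitrary.

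Call an $\al$-kernel $K$ on $X$ \emph{rigid} if every $g\in\PT_{XY}$ with $\ker(ga)=K$ has rank $\al$.

\begin{lemma}\label{lem:rigid}
An $\al$-kernel $K$ fails to be rigid if and only if either $a$ and $K$ are both non-full, or $a$ is non-injective and $K$ is non-discrete.
\end{lemma}

\begin{proof}
If $\ker(ga)=K$ and $\rank(g)>\al$, then $a$ is undefined at a point of $\im(g)$ or identifies two such points. These give the two alternatives.

Conversely, take $g$ with kernel $K$ whose image is a cross-section of $\ker(a)$, so that $\ker(ga)=K$. In the first case, extend $g$ by sending a point outside $\dom(g)$ to a point outside $\dom(a)$. In the second, choose $g$ to send a non-singleton class of $K$ into a non-singleton class of $\ker(a)$, and redirect one point of the former to another point of the latter. Either change raises $\rank(g)$ and leaves $ga$ unaltered.
\end{proof}

\begin{thm}\label{thm:main}
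Suppose $m=|X|$ is finite, $n=|Y|$ and $\al=\rank(a)\geq1$.
\begin{itemize}
\item[\rm(i)] If $\al<m$, then
\[
\rank(\PT_{XY}^a)=\sum_{\mu=\al+1}^{\min(m,n)}\mu!\binom n\mu S(m+1,\mu+1)+\kappa,
\]
where
\[
\kappa=\begin{cases}
0&\text{if $a$ is neither full nor injective,}\\
S(m,\al)&\text{if $a$ is injective but not full,}\\
\binom m\al&\text{if $a$ is full but not injective,}\\
S(m+1,\al+1)&\text{if $a$ is full and injective.}
\end{cases}
\]
\item[\rm(ii)] If $\al=m$, then $\rank(\PT_{XY}^a)=\binom n\al+\varepsilon$, where $\varepsilon$ is the number of true statements among the following:
\begin{center}
{\rm(a)} $a$ is full;\quad {\rm(b)} $a$ is injective and $\al\geq2$;\quad {\rm(c)} $a$ is injective and $\al\geq3$.
\end{center}
\end{itemize}
\end{thm}

\begin{proof}
(i). There are $S(m+1,\mu+1)$ $\mu$-kernels on $X$: adjoin a new point, and put it in one class with all the uncovered points. So the sum is the size of $M=\{f\in\PT_{XY}:\rank(f)>\al\}$. Since $\al<m$, no $\al$-kernel is both full and discrete. By Lemma \ref{lem:rigid}, the rigid kernels in the four cases are none, the full ones, the discrete ones, and all. Thus there are $\kappa$ of them.

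\emph{Lower bound.} Let $\Om$ be a generating set. Products have rank at most $\al$, so $M\subseteq\Om$. Let $K$ be rigid, and write a map $f$ with kernel $K$ as $g_1\star\cdots\star g_k$ with $g_i\in\Om$. We claim that $\ker(g_1)=K$. This is clear if $k=1$. Otherwise $g_1a$ is a left factor of $f$ of rank at most $\al$, so $\ker(g_1a)=K$ by \eqref{eq:basic}. Rigidity gives $\rank(g_1)=\al$, and \eqref{eq:basic} proves the claim. Hence $|\Om|\geq|M|+\kappa$.

\emph{Upper bound.} For each $\al$-kernel $K$ choose $g_K$ with $\ker(g_Ka)=K$, taking $g_K\in M$ whenever $K$ is not rigid. Let $\Om$ consist of $M$ and the $g_K$. Then $|\Om|\leq|M|+\kappa$, and (G2) holds. By Lemma \ref{lem:key} it remains to arrange (G1) and (G3).

The kernel of $\ol{g_K}$ is the restriction of $K$ to $A$. So $\ol{g_K}$ is a deletion when $K$ is discrete and covers exactly one point of $X\sm A$. It is a collapse when $K$ is full and has $X\sm A$ as a class, and such a $K$ exists if $\al\geq2$. By Lemma \ref{lem:classical}, (G1) now only requires cores that generate $\Sy_A$.

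If $\al<n$, every full injection $A\to Y$ extends to a member of $M$: send $X\sm A$ to a point outside its image. This gives (G3), and it gives every permutation as a core.

If $\al=n$, then $M$ is empty and $a$ is a bijection $Y\to A$. Adding $X\sm A$ to one of the singletons of $A$ gives $\al$ different kernels $K$ with cross-section $A$. For each of them we may choose $g_K$ to have any prescribed permutation as its core. Since $\rank(\Sy_A)\leq\al$, we can make these cores generate $\Sy_A$. For these kernels $Ag_K=Y$, which is (G3).

\pfitem{ii} Here $A=X$, and every map has rank at most $\al$. Below, $W$ ranges over the $\al$-element subsets of $Y$.

\emph{Lower bound.} Let $\Om$ be a generating set. Factorise a bijection $X\to W$ over $\Om$. By \eqref{eq:basic} the last factor $f_W$ is also a bijection $X\to W$. If $a$ is full, no $\ol{f_W}$ is a deletion. If $a$ is injective, no $\ol{f_W}$ is a collapse, and only the one with $W=\dom(a)$ is a permutation. But the cores of $\Om$ generate $\PT_A$, since taking cores is a surjective homomorphism. By Lemma \ref{lem:classical}, statements (a), (b) and (c) each force a further member of $\Om$, whose core is a deletion, a collapse and a permutation, respectively. Hence $|\Om|\geq\binom n\al+\varepsilon$.

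\emph{Upper bound.} Choose one bijection $f_W:X\to W$ for each $W$, so that (G3) holds. When $W$ is a cross-section of $\ker(a)$, we may prescribe $\ol{f_W}$ to be any permutation. There is at least one such $W$, and there are at least two if $a$ is not injective. So we can make the cores generate $\Sy_A$, after adding one more map in case (c). This also gives (G2), as there is only one $\al$-kernel.

If $a$ is not full, replace a point of a cross-section by a point outside $\dom(a)$. For the resulting $W$, the core $\ol{f_W}$ is a deletion. If $a$ is not injective and $\al\geq2$, replace a point of a cross-section by a second point from another class. Then $\ol{f_W}$ is a collapse. In cases (a) and (b), add a map whose core is the missing deletion or collapse, respectively. Now (G1) holds by Lemma \ref{lem:classical}, so these $\binom n\al+\varepsilon$ maps generate $\PT_{XY}^a$ by Lemma \ref{lem:key}.
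\end{proof}

\begin{rem}\label{rem:one}
Part (i) combines Theorems 2.57 and 2.63 of \cite{S2}. Part (ii) is Theorem 2.69 there, together with the classical case in which $a$ is a bijection. One value differs. If $a$ is injective and $\al=m=1<n$, then \cite{S2} states $n+1$, whereas the rank is $n$. Indeed, there are just $n$ non-empty maps, and $f\star f=\varnothing$ when $\im(f)$ lies outside $\dom(a)$.
\end{rem}

\subsection{\boldmath The regular subsemigroup $P=\Reg(\PT_{XY}^a)$}\label{sect:reg}

We now allow $X$, $Y$ and $a$ to be arbitrary. Let $P$ be the set of regular elements of $\PT_{XY}^a$. Let $U$ be the set of maps $X\to A$ that extend $\id_A$, and $V$ the set of sections. Put $\be=|X\sm A|$, and $\Lambda_J=\prod_{x\in J}|xa^{-1}|$ for $J\subseteq A$. Then $|U|=(\al+1)^\be$ and $|V|=\Lambda_A$. In what follows, $u\in U$, $v\in V$ and $\pi\in\PT_A$, and likewise with primes or subscripts. Since $vau'=\id_A$,
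\begin{equation}\label{eq:product}
(u\pi v)\star(u'\pi'v')=u\pi\pi'v'.
\end{equation}
Also, for $f=u\pi v$ we have $fa=u\pi$, $f|_A=\pi v$ and $\ol f=\pi$. Consequently
\begin{equation}\label{eq:equal}
u\pi v=u'\pi'v'\quad\Leftrightarrow\quad\pi=\pi',\quad u\pi=u'\pi\quad\text{and}\quad\pi v=\pi v'.
\end{equation}

\begin{prop}\label{prop:form}
We have $P=\{u\pi v:u\in U,\ \pi\in\PT_A,\ v\in V\}$, and this is a regular subsemigroup.
\end{prop}

\begin{proof}
The maps $u\pi v$ form a regular subsemigroup, by \eqref{eq:product} and the regularity of $\PT_A$. Conversely, suppose $f=fagaf$. Each $x\in\dom(f)$ lies in the same class of $\ker(f)$ as $xfaga\in A$. Let $u\in U$ send each point of $\dom(f)\sm A$ to a point of $A$ in its class, and be undefined on the rest of $X\sm A$. Then $f=u(f|_A)$. Since $f=(fa)(gaf)$, the map $a$ is defined and injective on $\im(f)$. So $\im(f)$ extends to a cross-section of $\ker(a)$, and the corresponding section $v$ satisfies $f=fav$. Thus $f=u(f|_A)av=u\ol fv$.
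\end{proof}

Let $\sigma=\ker(a)$, and consider the semigroups $\PT(X,A)=\PT_{XY}a\subseteq\PT_X$ and $\PT(Y,\sigma)=a\PT_{XY}\subseteq\PT_Y$. The first is the sandwich semigroup on $\PT_{XA}$ defined by the inclusion $A\to X$. The second is isomorphic, via $h\mapsto ah$, to the sandwich semigroup on $\PT_{AY}$ defined by $a:Y\to A$. By Proposition \ref{prop:form}, their regular elements are the maps $u\pi$ and $a\pi v$, respectively. So both regular subsemigroups map onto $\PT_A$, by taking $\pi$. The next result is \cite[Theorem 2.27]{S2}.

\begin{thm}\label{thm:pullback}
The map $f\mapsto(fa,af)$ is an isomorphism from $P$ onto
\[
\{(g,h)\in\Reg(\PT(X,A))\times\Reg(\PT(Y,\sigma)):ag=ha\},
\]
which is the pullback of the two factors over $\PT_A$.
\end{thm}

\begin{proof}
The map is a homomorphism, and sends $u\pi v$ to $(u\pi,a\pi v)$. Since $a$ maps onto $A$, it can be cancelled on the left of maps defined on $A$. So injectivity follows from \eqref{eq:equal}. For $g=u\pi$ and $h=a\pi'v$, the equation $ag=ha$ reads $a\pi=a\pi'$, that is, $\pi=\pi'$. This identifies the image.
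\end{proof}

Next comes the inflation theorem \cite[Theorem 2.35]{S2}. Write $\varphi:P\to\PT_A$ for the epimorphism $f\mapsto\ol f$. Recall that in $\PT_A$ Green's relations $\gR$ and $\gL$ are equality of kernels and of images, and that a group $\gH$-class of rank $\mu$ is a copy of $\Sy_\mu$ \cite{GM}.

\begin{thm}\label{thm:inflation}
In $P$, the relations $\gR$, $\gL$ and $\gD=\gJ$ are equality of kernels, images and ranks, respectively. Let $\pi\in\PT_A$ have rank $\mu$ and image $J$.
\begin{itemize}
\item[\rm(i)] The preimage $R_\pi\varphi^{-1}$ is a union of $(\mu+1)^\be$ $\gR$-classes, and $L_\pi\varphi^{-1}$ is a union of $\Lambda_J$ $\gL$-classes.
\item[\rm(ii)] The preimage $H_\pi\varphi^{-1}$ is a union of $(\mu+1)^\be\Lambda_J$ $\gH$-classes, each of size $\mu!$. It is a $(\mu+1)^\be\times\Lambda_J$ rectangular group over $\Sy_\mu$ if $H_\pi$ is a group, and has no idempotents otherwise.
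\item[\rm(iii)] The $\gD$-class of rank $\mu$ has $(\mu+1)^\be S(\al+1,\mu+1)$ $\gR$-classes and $\sum_{B\subseteq A,\,|B|=\mu}\Lambda_B$ $\gL$-classes.
\end{itemize}
\end{thm}

\begin{proof}
The kernel $K$ of $u\pi v$ arises from $\ker(\pi)$ by putting each point of $X\sm A$ into one of the classes or into none. As $u$ varies, all $(\mu+1)^\be$ possibilities occur. The image $W=Jv$ consists of one point from each fibre of $a$ over $J$. As $v$ varies, all $\Lambda_J$ possibilities occur. Given $\pi$, the kernel determines $u\pi$ and the image determines $\pi v$. So by \eqref{eq:equal} the elements of $P$ correspond bijectively to these triples $(K,\pi,W)$. Note that $K$ determines $\ker(\pi)$ and $W$ determines $J$.

Let $f=u\pi v$ and $f'=u'\pi'v'$. If they have the same kernel, then $\pi'=\pi\rho$ for some $\rho\in\PT_A$, and comparing triples gives $f'=f\star u\rho v'$. If they have the same image, then $\pi'=\rho\pi$ for some $\rho$, and $f'=u'\rho v\star f$. By symmetry they are $\gR$- or $\gL$-related, respectively, and the converses are clear. If they have the same rank, choose $\rho$ with the kernel of $\pi$ and the image of $\pi'$. Then $f\mathrel{\gR}u\rho v'\mathrel{\gL}f'$. As $\gJ$-related elements have equal rank, the first assertion follows.

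The counts in (i)--(iii) can now be read from the triples. If $H_\pi$ is a group, then \eqref{eq:product} gives $(K,\pi_1,W)(K',\pi_2,W')=(K,\pi_1\pi_2,W')$ for $\pi_1,\pi_2\in H_\pi$, which is the rectangular group. Otherwise $H_\pi$ has no idempotent, and neither does its preimage.
\end{proof}

\subsection{Idempotents and the ranks of the subsemigroups}\label{sect:idem}

Write $\E(Q)$ for the subsemigroup generated by the idempotents of a semigroup $Q$, and put $\mathcal E=\E(\PT_{XY}^a)$. By \eqref{eq:product}, $u\pi v$ is idempotent if and only if $\pi$ is. As idempotents are regular, \eqref{eq:product} also gives
\[
\mathcal E=\E(\PT_A)\varphi^{-1}.
\]
So one lemma will serve for both $P$ and $\mathcal E$. For $G\subseteq N$, let $\rank(N:G)$ be the least number of elements that generate $N$ together with $G$.

\begin{lemma}\label{lem:Q}
Suppose $\al$ is finite. Let $N$ be a submonoid of $\PT_A$, and put $G=N\cap\Sy_A$ and $Q=N\varphi^{-1}$. Then
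\[
\rank(Q)=\max(|U|,|V|,\rank(G))+\rank(N:G).
\]
If $N$ is idempotent-generated, then $\idrank(Q)=\max(|U|,|V|)+\idrank(N\sm\{\id_A\})$.
\end{lemma}

\begin{proof}
For $\gamma\in G$, the map $u\gamma v$ determines $u$ and $v$. We claim that $\Om\subseteq Q$ generates $Q$ if and only if its cores generate $N$, and every $u\in U$ and every $v\in V$ occurs in a member of $\Om$ with core in $G$.

In a product equal to $u\gamma v$ all cores lie in $G$, the first factor involves $u$, and the last involves $v$. This gives necessity. Conversely, given $u\pi v\in Q$, choose $u\gamma v_1$ and $u_2\delta v$ in $\Om$ with $\gamma,\delta\in G$, and a product $f$ of members of $\Om$ with core $\gamma^{-1}\pi\delta^{-1}$. Then $u\pi v=u\gamma v_1\star f\star u_2\delta v$.

By the claim, $\Om$ needs $\max(|U|,|V|,\rank(G))$ members with core in $G$, and $\rank(N:G)$ others. These numbers suffice, as the three coordinates can be chosen independently. If $N$ is idempotent-generated, then $G=\{\id_A\}$, and the same count applies with idempotent cores.
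\end{proof}

To evaluate the formula for $\mathcal E$ we quote one classical fact: for $3\leq\al<\aleph_0$, the semigroup $\PT_A\sm\Sy_A$ is idempotent-generated, with rank and idempotent rank $\binom{\al+1}2$ \cite{Garba}. The next result is the corrected form of \cite[Theorems 2.42 and 2.47]{S2}.

\begin{thm}\label{thm:PE}
If $P$ is infinite, then $\rank(P)=\rank(\mathcal E)=\idrank(\mathcal E)=|\mathcal E|=|P|$. If $P$ is finite, put $r=\max((\al+1)^\be,\Lambda_A)$. Then
\[
\rank(P)=\max(r,\rank(\Sy_A))+\min(\al,2)\qquad\text{and}\qquad\rank(\mathcal E)=r+\tbinom{\al+1}2,
\]
and $\idrank(\mathcal E)=\rank(\mathcal E)$, except that $\idrank(\mathcal E)=r+4$ when $\al=2$.
\end{thm}

\begin{proof}
We have $|P|\leq|U|\,|\PT_A|\,|V|$. If $\al$ is infinite, then $P$ has at least $|U|\,|V|$ idempotents with core $\id_A$, and $\PT_A$ has $2^\al=|\PT_A|$ idempotents. So $|\mathcal E|=|P|$ is uncountable, and all three ranks equal this size. If $\al$ is finite and $P$ is infinite, then $\max(|U|,|V|)\geq|P|$, and Lemma \ref{lem:Q} gives the same equalities.

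Now let $P$ be finite; the case $\al=0$ is trivial. Lemma \ref{lem:classical} gives $\rank(\PT_A:\Sy_A)=\min(\al,2)$, so Lemma \ref{lem:Q} gives $\rank(P)$. For $\mathcal E$ we need the rank and idempotent rank of $\PT_A\sm\Sy_A$. These are both $1$ if $\al=1$, and were quoted above for $\al\geq3$.

Let $A=\{1,2\}$. Write $c_i$ for the full constant map to $i$, and $e_{ij}$ for the map $i\mapsto j$ with domain $\{i\}$. By \eqref{eq:basic}, each of the three $1$-kernels is the kernel of some generator. Since $c_1,e_{12},e_{21}$ generate $\PT_A\sm\Sy_A$, its rank is $3$. Its non-empty idempotents are $c_1,c_2,e_{11},e_{22}$, and they generate it. All four are needed: $e_{ii}$ is the only one with its kernel, and a full product of $c_i,e_{11},e_{22}$ must equal $c_i$. So its idempotent rank is $4$.
\end{proof}

\begin{rem}\label{rem:two}
For finite $P$ and $\al=2$, the rank and idempotent rank of $\mathcal E$ therefore differ. Theorem 2.47 of \cite{S2} gives $r+3$ for both.
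\end{rem}

\section{\boldmath The category $\T$}\label{sect:T}

Now let $\C=\T$. If $X$ is infinite, then $\T_{XY}^a$ is trivial or uncountable. For finite $X$ we recover \cite[Theorems 3.9 and 3.10]{S2}.

\begin{thm}
Suppose $m=|X|$ is finite and $n=|Y|$.
\begin{itemize}
\item[\rm(i)] If $\al<m$, then $\rank(\T_{XY}^a)=\sum_{\mu=\al+1}^{\min(m,n)}\mu!\binom n\mu S(m,\mu)+\kappa$, where $\kappa=S(m,\al)$ if $a$ is injective and $\kappa=0$ otherwise.
\item[\rm(ii)] If $\al=m$, then $\rank(\T_{XY}^a)$ is $\binom n\al$ plus the number of true statements among {\rm(b)} and {\rm(c)} of Theorem \ref{thm:main}.
\end{itemize}
\end{thm}

\begin{proof}
There are $S(m,\mu)$ full $\mu$-kernels. In Lemma \ref{lem:rigid} only the second alternative can occur, and the map constructed is full. So for $\al<m$, all $\al$-kernels are rigid if $a$ is injective, and none is rigid otherwise. Now follow the proof of Theorem \ref{thm:main}, omitting the steps about deletions and statement (a). All the remaining maps and kernels in that proof can be taken to be full.
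\end{proof}

The proofs in Sections \ref{sect:reg} and \ref{sect:idem} apply with $U$ restricted to full maps, since the map $u$ in Proposition \ref{prop:form} is full when $f$ is. The counts $(\mu+1)^\be$ and $S(\al+1,\mu+1)$ become $\mu^\be$ and $S(\al,\mu)$. With these changes, Theorems \ref{thm:pullback} and \ref{thm:inflation}, Lemma \ref{lem:Q}, and the infinite case of Theorem \ref{thm:PE} hold for $P=\Reg(\T_{XY}^a)$ and $\mathcal E=\E(\T_{XY}^a)$.

For finite $A$, the semigroup $\T_A\sm\Sy_A$ is idempotent-generated, with rank and idempotent rank $t_\al$, where $t_1=0$, $t_2=2$ and $t_\al=\binom\al2$ for $\al\geq3$ \cite{Howie,GH}. So if $P$ is finite and $r=\max(\al^\be,\Lambda_A)$, then Lemmas \ref{lem:classical} and \ref{lem:Q} give
\[
\rank(P)=\max(r,\rank(\Sy_A))+\min(\al-1,1)\qquad\text{and}\qquad\rank(\mathcal E)=\idrank(\mathcal E)=r+t_\al.
\]

\begin{rem}\label{rem:three}
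Theorem 3.8 of \cite{S2} has $\binom\al2$ in place of $t_\al$, which is too small when $\al=2$. The exceptional value for $\T_A$ itself is recorded in \cite{DE,East}.
\end{rem}

\section{\boldmath The category $\I$}\label{sect:I}

Finally, let $\C=\I$. Inversion is an anti-isomorphism $\I_{XY}^a\to\I_{YX}^{a^{-1}}$, so we may assume that $m=|X|\leq n=|Y|$. If $m$ is infinite or $\al=0$, the rank is found as at the start of Section \ref{sect:rank}. The remaining cases give \cite[Theorem 4.3]{S2}.

\begin{thm}
Suppose $1\leq\al\leq m\leq n$, with $m$ finite.
\begin{itemize}
\item[\rm(i)] If $\al<m$, then $\rank(\I_{XY}^a)=\sum_{\mu=\al+1}^m\mu!\binom m\mu\binom n\mu$.
\item[\rm(ii)] If $\al=m$, then $\rank(\I_{XY}^a)$ is $\binom n\al$ plus the number of true statements among {\rm(a)} and {\rm(c)} of Theorem \ref{thm:main}.
\end{itemize}
\end{thm}

\begin{proof}
There are $\binom m\mu$ discrete $\mu$-kernels. If $\al<m$, then $\al<n$, and neither $a$ nor any $\al$-kernel is full. The first construction in Lemma \ref{lem:rigid} gives an injective map, so no kernel is rigid. Now follow the proof of Theorem \ref{thm:main}, omitting the steps about collapses and statement (b). The case $\al=n$ of part (i) does not arise. When extending an injection $A\to Y$ to a member of $M$, use just one point of $X\sm A$. All the remaining maps can be taken to be injective.
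\end{proof}

In $\I$ we have $U=\{\id_A\}$ and $V=\{a^{-1}\}$. The proof of Proposition \ref{prop:form}, with \eqref{eq:product} and \eqref{eq:equal}, then shows that $f\mapsto\ol f$ is an isomorphism $\Reg(\I_{XY}^a)\to\I_A$. In particular, $\E(\I_{XY}^a)$ is isomorphic to the semilattice of subsets of $A$.

\begin{thebibliography}{99}\small

\bibitem{DE} I.~Dolinka and J.~East. Variants of finite full transformation semigroups. \emph{Internat. J. Algebra Comput.}, 25(8):1187--1222, 2015.

\bibitem{S1} I.~Dolinka, I.~\DJ ur\dj ev, J.~East, P.~Honyam, K.~Sangkhanan, J.~Sanwong and W.~Sommanee. Sandwich semigroups in locally small categories I: Foundations. arXiv:1710.01890, 2017.

\bibitem{S2} I.~Dolinka, I.~\DJ ur\dj ev, J.~East, P.~Honyam, K.~Sangkhanan, J.~Sanwong and W.~Sommanee. Sandwich semigroups in locally small categories II: Transformations. arXiv:1710.01891, 2017.

\bibitem{Dj} I.~\DJ ur\dj ev. \emph{Sandwich semigroups in locally small categories}. PhD thesis, University of Novi Sad.

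\bibitem{East} J.~East. Structure of principal one-sided ideals. arXiv:1911.07373, 2019.

\bibitem{FS} V.~H.~Fernandes and J.~Sanwong. On the ranks of semigroups of transformations on a finite set with restricted range. \emph{Algebra Colloq.}, 21(3):497--510, 2014.

\bibitem{GM} O.~Ganyushkin and V.~Mazorchuk. \emph{Classical finite transformation semigroups, an introduction}. Springer, London, 2009.

\bibitem{Garba} G.~U.~Garba. Idempotents in partial transformation semigroups. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 116:359--366, 1990.

\bibitem{GH} G.~M.~S.~Gomes and J.~M.~Howie. On the ranks of certain finite semigroups of transformations. \emph{Math. Proc. Cambridge Philos. Soc.}, 101(3):395--403, 1987.

\bibitem{Howie} J.~M.~Howie. Idempotent generators in finite full transformation semigroups. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 81:317--323, 1978.

\bibitem{Magill} K.~D.~Magill, Jr. Semigroup structures for families of functions. I. Some homomorphism theorems. \emph{J. Austral. Math. Soc.}, 7:81--94, 1967.

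\bibitem{Ruskuc} N.~Ru\v skuc. On the rank of completely $0$-simple semigroups. \emph{Math. Proc. Cambridge Philos. Soc.}, 116:325--338, 1994.

\end{thebibliography}
\end{document}
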